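\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
 \newtheorem{definition}{Definition}[section]
 \newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Fujita exponent without geometric control]{The Fujita exponent for the semilinear damped wave equation without geometric control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper is concerned with the Cauchy problem
\[
\partial_t^2u-\Delta u+a(x)\partial_tu=|u|^p,\qquad (u,\partial_tu)(0)=\eps(u_0,u_1),
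\]
on $\R^n$ with compactly supported data. For constant damping the critical power is the Fujita exponent $p_F=1+2/n$. We ask whether this remains true when $a\geq0$ is bounded away from zero only on a periodic open set, so that some rays may never be damped. We prove that it does for finite energy data when $n=2$, with the sharp lifespan at $p=p_F$, and for $H^2\times H^1$ data when $n=3$. For every $n\geq3$ we show that it fails for finite energy data. For $n\geq13$ it fails even for smooth data and smooth periodic damping: blow-up can occur for all $p\leq1+4/(n+12)$, which agrees with the Strauss exponent of the undamped equation up to $O(n^{-2})$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

The subject of this paper is the problem
\begin{equation}
\label{DW}\tag{DW}
\begin{cases}
\partial_t^2u-\Delta u+a(x)\partial_tu=|u|^p, & (t,x)\in[0,T)\times\R^n,\\
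u(0,x)=\eps u_0(x),\ u_t(0,x)=\eps u_1(x), & x\in\R^n.
\end{cases}
\end{equation}
Throughout, $n\geq2$, $p>1$, $0<\eps\leq1$, $0\leq a\in L^\infty(\R^n)$, and the data $(u_0,u_1)\in H^1\times L^2$ are real-valued and supported in a ball $\{|x|\leq R_0\}$.

When $a\equiv1$, small solutions behave like those of the semilinear heat equation studied by Fujita \cite{Fuj66}, and the critical power is $p_F:=1+2/n$. Todorova and Yordanov \cite{ToYo01} proved small data global existence for $p>p_F$, with $p\leq n/(n-2)$ if $n\geq3$, and blow-up for $p<p_F$. Zhang \cite{Zha01} proved blow-up for $p=p_F$; see also Li and Zhou \cite{LiZh95} for low dimensions. When $a\equiv0$, the critical power is the Strauss exponent $p_S$, the positive root of $(n-1)p^2-(n+1)p-2=0$. It is larger than $p_F$, and $p_S=1+4/n+O(n^{-2})$.

For variable damping, the critical power has been determined for positive coefficients which behave like a power of $|x|$ at infinity. We refer to Ikehata, Todorova, and Yordanov \cite{ITY09} and to Nishihara, Sobajima, and Wakasugi \cite{NSW18}. In these works the damping acts everywhere.

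The linear theory is well developed also for dampings which act only on a part of the space, such as a periodic array of balls or layers. There the basic notion is the geometric control condition (GCC), which requires that the integrals of $a$ over all line segments of some fixed length have a positive lower bound. Under the GCC, Burq and Joly \cite{BuJo16} proved exponential decay for the damped Klein--Gordon equation, and Joly and Royer \cite{JoRo18} proved that waves with asymptotically periodic damping behave like solutions of a heat equation. Without the GCC, high frequency waves survive for a long time. Wunsch \cite{Wun17} showed that periodic damping still gives polynomial decay for the Klein--Gordon equation, with a loss of derivatives. Nonlinear equations without the GCC were treated by Joly and Laurent \cite{JoLa20}, for defocusing nonlinearities on bounded domains.

This leads to the following question. \emph{Is $p_F$ still critical for \eqref{DW} if the damping is periodic but violates the GCC?} Low frequencies see only the average of $a$, which suggests $p_F$. On the other hand, a wave front can travel along the undamped rays, and the wave front is what produces $p_S$. We will see that the answer depends on the dimension and on the regularity of the data.

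\subsection{Known results on the lifespan}

We first fix the notion of solution.

\begin{definition}[Solutions and lifespan]
An energy solution on $[0,T)$ is a function $u\in C([0,T);H^1)\cap C^1([0,T);L^2)$ with $|u|^p\in L^1_{\mathrm{loc}}([0,T)\times\R^n)$ which takes the prescribed data and solves the equation in the sense of distributions. It is called a strong solution if moreover $u\in C^j([0,T);H^{2-j})$ for $j=0,1,2$. The lifespan $T(\eps)$ is the supremum of those $T$ for which an energy solution exists on $[0,T)$.
\end{definition}

Table \ref{tab} collects the results closest to ours. The upper bounds hold under the condition
\begin{equation}
\label{J}
J:=\int_{\R^n}(u_1+au_0)\,dx>0.
\end{equation}

\begin{table}[htb]
{\small\renewcommand\arraystretch{1.6}
\begin{tabular}{|c|c|c|c|}\hline
 & $1<p<p_F$ & $p=p_F$ & $p_F<p\leq n/(n-2)$\\ \hline
$a\equiv1$ & $T(\eps)<\infty$ \cite{ToYo01} & $\log T(\eps)\leq C\eps^{-(p-1)}$ \cite{LiZh95,LaZh17} & $T(\eps)=\infty$ \cite{ToYo01}\\ \hline
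periodic, no GCC & $T(\eps)<\infty$ \cite{IkSo17} & $\log T(\eps)\leq C\eps^{-(p-1)}$ \cite{IkSo17} & Theorems \ref{thm1}--\ref{thm3}\\ \hline
\end{tabular}}
\caption{The lifespan for small $\eps$}
\label{tab}
\end{table}

The upper bounds of Ikeda and Sobajima \cite{IkSo17} require only that $a$ be bounded. For periodic dampings violating the GCC, we are not aware of any previous global existence result near $p_F$, or of any blow-up result above $p_F$.

\subsection{Main results}

In place of the GCC we assume that there is a constant $C$ such that
\begin{equation}
\label{A}\tag{A}
\norm{f}_{L^2}\leq C\big(\norm{(\Delta+E)f}_{L^2}+\norm{\sqrt a f}_{L^2}\big)\quad\text{for all }E\geq0,\ f\in H^2(\R^n).
\end{equation}

\begin{remark}
\label{remA}
\
\begin{enumerate}
\item By \cite[Theorem 2]{Wun17}, condition \eqref{A} holds if $a\geq c>0$ on a nonempty open set which is invariant under $\ell\Z^n$ for some $\ell>0$. The set may be arbitrarily small in each cell, and $a$ itself need be neither periodic nor continuous.
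\item By Duhamel's formula, \eqref{A} follows from the Schr\"odinger observability inequality $\norm{f}_{L^2}^2\leq C\int_0^\tau\norm{\sqrt a e^{it\Delta}f}_{L^2}^2dt$. For $n=2$, this inequality holds if $a\geq c>0$ on an $\ell\Z^2$-invariant set of positive measure, by Le Balc'h and Martin \cite{LBMa23}.
\end{enumerate}
\end{remark}

Our first theorem gives a positive answer in dimensions two and three.

\begin{theorem}
\label{thm1}
Assume \eqref{A}. The following statements hold for sufficiently small $\eps$.
\begin{enumerate}
\item[(i)] Let $n=2$. If $p>2$, then $T(\eps)=\infty$. If $p=2$, then $T(\eps)\geq\exp(c\eps^{-1})$ with $c>0$ independent of $\eps$.
\item[(ii)] Let $n=3$ and $(u_0,u_1)\in H^2\times H^1$. If $p>5/3$, then \eqref{DW} has a global strong solution.
\end{enumerate}
\end{theorem}

The second theorem shows that (i) does not extend to any $n\geq3$. In particular, (ii) is false for general finite energy data. Let $p_*(n)$ be the positive root of
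\[
(3n-2)p^2-(3n-8)p-18=0.
\]
We have $p_F<p_*(n)<2$ for $n\geq3$, and $p_*(3)=(1+\sqrt{505})/14$.

\begin{theorem}
\label{thm2}
Let $n\geq3$. Assume that $a=a(x_n)$ vanishes for $|x_n|<1$ and equals a constant $a_0>0$ for $1<|x_n|<2$. Then there is a continuous, compactly supported $u_1\geq0$ such that, for $u_0=0$,
\[
T(\eps)<\infty\quad\text{whenever}\quad 1<p<p_*(n),\quad p\leq\frac{n}{n-2},\quad 0<\eps\leq1.
\]
\end{theorem}

In high dimensions, no amount of smoothness restores the Fujita exponent.

\begin{theorem}
\label{thm3}
Let $n\geq13$. Assume that $a=a(x_n)$ is Lipschitz continuous and vanishes for $|x_n|<1$. Then there are $u_0,u_1\in C_0^\infty(\R^n)$ such that, for each
\[
1<p\leq1+\frac{4}{n+12},
\]
we have $T(\eps)<\infty$ for all sufficiently small $\eps$.
\end{theorem}

\begin{remark}
\
\begin{enumerate}
\item Together with Lemma \ref{lemtest} below, Theorem \ref{thm1} shows that $p_F$ is critical in both of its cases. It also gives $\log T(\eps)\approx\eps^{-1}$ when $n=p=2$ and \eqref{J} holds.
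\item Theorems \ref{thm2} and \ref{thm3} cover periodic dampings satisfying \eqref{A}, and also dampings equal to $1$ outside a single slab. By scaling, the width of the slab is irrelevant. The inequality $1+4/(n+12)>p_F$ holds exactly when $n\geq13$.
\item We do not claim that the upper limits for $p$ in Theorems \ref{thm2} and \ref{thm3} are optimal. The case of smooth data with $4\leq n\leq12$ is not decided here.
\end{enumerate}
\end{remark}

\subsection{The idea of the proof}

Without the GCC, the linear decay estimates lose derivatives, and $|u|^p$ has few derivatives to spare. For Theorem \ref{thm1} we therefore split $u=v+w$, where $v$ is an average of $u$ over one unit of time. The average satisfies the $L^1$--$L^q$ estimates of the heat equation with no loss. The rest $w$ is controlled in $L^2_{t,x}$ by the dissipation $\iint au_t^2$, which is supplied by the nonlinear energy identity. This suffices when $n=2$. When $n=3$, the dissipation also shows that $u$ is close to a free wave on time intervals of length $\sqrt t$. Summing Strichartz estimates over these intervals closes the argument exactly for $p>5/3$. The passage from \eqref{A} to a resolvent bound follows \cite{AnLe14,Wun17}, and summation of Strichartz estimates over short intervals is familiar from \cite{BGT04}.

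For the blow-up results, suppose that $u$ is global. The parabolic test function of \cite{Zha01,IkSo17} bounds $\iint|u|^p$ even when $p>p_F$, and this forces the profile of the wave front to decay at an explicit rate $t^{-K}$. The Strauss exponent is obtained from a similar comparison in \cite{ISW18}. Inside the undamped slab, a front can decay quickly only if it is regular. If $K>2/3$, we deduce that the data have some positive regularity, which gives Theorem \ref{thm2}. The number $2/3$ comes from the slowly decaying modes found by Nonnenmacher in the appendix of \cite{AnLe14}; see also Stahn \cite{Sta17}. If $K>4$, we deduce a bound on the second derivative of $|u|^p$ across the front. This bound fails when the zero set of $u$ is tangent to a ray to high order, and the convexity of $|u|^p$ excludes any cancellation at later times. This gives Theorem \ref{thm3}. Zeros of the solution were used to prove non-regularity for other equations in \cite{CDW17}.

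\medskip
{\bf Notations.} We write $\norm{\cdot}_q$ for the $L^q$ norm in the space variables, $p'=p/(p-1)$, $\jb{t}=(1+t^2)^{1/2}$, $\partial u=(u_t,\nabla u)$, $\Box=\partial_t^2-\Delta$, and $L=\Box+a\partial_t$. The norm of $L^s((0,T);B)$ is denoted by $\norm{\cdot}_{L^sB}$. We fix a smooth nonincreasing function $\eta$ with $\eta=1$ on $(-\infty,1/2]$ and $\eta=0$ on $[1,\infty)$. The constants implicit in $\lesssim$, $\gtrsim$, and $\approx$ may depend on $n,p,a,u_0,u_1$. They do not depend on $T$ or, unless otherwise stated, on $\eps$.

\section{Proof}

\subsection{Uniqueness and the parabolic test function}

The two lemmas of this subsection do not require \eqref{A}. They are essentially known, and their proofs are included in Appendix \ref{secA}.

\begin{lemma}
\label{lemuniq}
Assume either that $(n-2)p\leq n$, or that $a$ is Lipschitz continuous and $p\leq(n+3)/(n-1)$. Then energy solutions are unique and vanish for $|x|>t+R_0$. When $n=3$, the same is true of strong solutions for every $p>1$.
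\end{lemma}

\begin{lemma}
\label{lemtest}
\
\begin{enumerate}
\item[(i)] If $p\leq p_F$ and \eqref{J} holds, then $T(\eps)<\infty$. If moreover $p=p_F$, then $T(\eps)\leq\exp(C\eps^{-(p-1)})$.
\item[(ii)] If $p>p_F$, then every global energy solution satisfies
\[
\iint_{t\geq0,\ t+|x|^2\leq R}|u|^p\,dxdt\lesssim R^{\frac n2-\frac1{p-1}}\quad\text{for }R\geq1.
\]
\end{enumerate}
\end{lemma}

We also use the standard local theory. The linear equation defines a strongly continuous group on $H^1\times L^2$ whose generator has domain $H^2\times H^1$. If $n=2$, the map $u\mapsto|u|^p$ from $H^1$ to $L^2$ is Lipschitz on bounded sets. If $n=3$, it is continuous and bounded on bounded sets from $H^2$ to $H^1$, and it is Lipschitz for the $L^2$ distance on bounded sets of $H^2$. Hence, in cases (i) and (ii) of Theorem \ref{thm1}, there is a local energy solution and a local strong solution, respectively. It can be continued as long as its norm in $H^1\times L^2$, respectively $H^2\times H^1$, stays bounded.

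\subsection{Splitting the solution}

In this and the next two subsections, $n\in\{2,3\}$ and \eqref{A} holds. We need two linear estimates.

\begin{lemma}
\label{lemobs}
If $g\in C^1([0,T];L^2)$ and $\Box g\in L^2L^2$, then
\[
\norm{g}_{L^2L^2}\lesssim\norm{\Box g}_{L^2L^2}+\norm{\sqrt ag}_{L^2L^2}+\norm{g}_{L^\infty L^2}+\norm{g_t}_{L^\infty L^2}.
\]
\end{lemma}

\begin{proof}
We may assume $T>2$. Put $\chi(t)=(1-\eta(t))(1-\eta(T-t))$. Apply \eqref{A} with $E=\omega^2$ to the Fourier transform in time of $\chi g$ at the frequency $\omega$. Plancherel's theorem gives
\[
\norm{\chi g}_{L^2L^2}\lesssim\norm{\Box(\chi g)}_{L^2L^2}+\norm{\sqrt a\chi g}_{L^2L^2}.
\]
The functions $(1-\chi)g$ and $2\chi'g_t+\chi''g$ vanish for $1\leq t\leq T-1$. Their norms are therefore bounded by the last two terms of the assertion.
\end{proof}

Below, $*$ denotes convolution in time.

\begin{lemma}
\label{lemheat}
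Let $\rho\in C_0^\infty((0,1))$. Suppose that $u\in C((-\infty,T];H^1)\cap C^1((-\infty,T];L^2)$ vanishes for $t\leq-1$, and that $F=Lu$ is bounded with values in $L^1\cap L^2$. Then, for $1<q\leq2$ and $-1\leq t\leq T$,
\begin{align}
\label{heat1}
\norm{\rho*u(t)}_q&\lesssim\int_{-1}^t\jb{t-\tau}^{-\frac n2(1-\frac1q)}\norm{F(\tau)}_1\,d\tau,\\
\label{heat2}
\norm{\rho*u(t)}_{H^2}&\lesssim\int_{-1}^t\jb{t-\tau}^{-\frac n4}\norm{F(\tau)}_1\,d\tau+\int_{t-1}^t\norm{F(\tau)}_2\,d\tau.
\end{align}
\end{lemma}

The proof is postponed to Appendix \ref{secA}.

Now let $u$ be the local solution of \eqref{DW} on $[0,T]$. For $t<0$, define $u$ to be $\eta(-t)$ times the free wave with data $\eps(u_0,u_1)$, and put $F:=Lu$. Then $F=|u|^p$ for $t>0$. For $t<0$ we have
\[
\norm{F(t)}_1+\norm{F(t)}_2+\norm{u(t)}_{H^1}+\norm{u_t(t)}_2\lesssim\eps,
\]
and in case (ii) also $\norm{u(t)}_{H^2}\lesssim\eps$. Fix $0\leq\rho\in C_0^\infty((0,1))$ with $\int\rho=1$ and set
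\[
v:=\rho*u,\qquad w:=u-v.
\]

\begin{proposition}
\label{propw}
For $\sigma\in\{0,1/2\}$ we have
\begin{align*}
\norm{\jb{t}^\sigma w}_{L^2L^2}+\norm{\jb{t}^\sigma w}_{L^\infty H^1}
&\lesssim\eps+\norm{\jb{t}^\sigma F}_{L^2L^2}+\norm{\jb{t}^\sigma\sqrt au_t}_{L^2L^2}\\
&\quad+\norm{\jb{t}^\sigma\partial u}_{L^\infty L^2}+\sigma\norm{u_t}_{L^2L^2}.
\end{align*}
\end{proposition}

\begin{proof}
By the definition of $w$,
\begin{equation}
\label{wpt}
|w(t,x)|\leq\int_{t-1}^t|u_t(\tau,x)|\,d\tau.
\end{equation}
Moreover, $\partial w=\partial u-\rho*\partial u$ and $\Box w=\Box u-\rho*\Box u$, where $\Box u=F-au_t$. Hence the right hand side of the assertion controls $\jb{t}^\sigma(w,\partial w)$ in $L^\infty L^2$, as well as $\jb{t}^\sigma(\sqrt aw,\Box w)$ and $\sigma(w,w_t)$ in $L^2L^2$. Since
\[
|\Box(\jb{t}^\sigma w)|\lesssim\jb{t}^\sigma|\Box w|+\sigma(|w|+|w_t|),
\]
it remains to apply Lemma \ref{lemobs} to $g=\jb{t}^\sigma w$.
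\end{proof}

\subsection{The two-dimensional case}

\begin{proof}[Proof of Theorem \ref{thm1} (i)]
Let $p\geq2$ and put $Q=Q(T):=\eps+X+Y$, where
\[
X:=\norm{\partial u}_{L^\infty L^2}+\norm{\sqrt au_t}_{L^2L^2},\qquad Y:=\norm{F}_{L^1L^1}+\norm{F}_{L^2L^2}.
\]
Proposition \ref{propw} gives $\norm{w}_{L^2L^2}+\norm{w}_{L^\infty H^1}\lesssim Q$. By the Gagliardo--Nirenberg inequality $\norm{w}_s^s\lesssim\norm{w}_2^2\norm{\nabla w}_2^{s-2}$, it follows that $\norm{w}_{L^sL^s}\lesssim Q$ for $2\leq s<\infty$. By \eqref{heat2} and Young's inequality,
\[
\norm{v}_{L^sH^2}\lesssim Q\quad(2<s\leq\infty),\qquad\norm{v}_{L^2H^2}^2\lesssim Q^2\log(e+T).
\]
Taking $s=p$ and $s=2p$, we obtain $Y\lesssim\Lambda Q^p$, where $\Lambda=1$ if $p>2$ and $\Lambda=\log(e+T)$ if $p=2$. We also obtain $\norm{u}_{L^\infty H^1}\lesssim Q$. The energy identity
\begin{equation}
\label{energy}
\mathcal E'(t)+\norm{\sqrt au_t}_2^2=0,\qquad\mathcal E:=\frac12\norm{\partial u}_2^2-\frac1{p+1}\int|u|^pu\,dx,
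\end{equation}
now gives $X^2\lesssim\eps^2+Q^{p+1}$. Altogether,
\[
Q\leq C\eps+C\Lambda Q^p+CQ^{(p+1)/2}.
\]
The function $Q(T)$ is continuous and $Q(0)\lesssim\eps$. Thus $Q\lesssim\eps$ as long as $\Lambda\eps^{p-1}$ stays below a small constant. Both assertions follow from the continuation criterion.
\end{proof}

\subsection{Estimate of each term in three dimensions}

Let $n=3$, $p>5/3$, and $\gamma:=\min\{p,2\}$. We now put $Q:=\eps+X+Y$ with
\begin{align*}
X&:=\norm{u}_{L^\infty H^2}+\norm{\partial u_t}_{L^\infty L^2}+\norm{\partial u}_{L^2L^2}\\
&\qquad+\norm{\jb{t}^{1/2}\partial u}_{L^\infty L^2}+\norm{\jb{t}^{1/2}\sqrt au_t}_{L^2L^2},\\
Y&:=\norm{F}_{L^1L^1}+\norm{\jb{t}^{1/3}F}_{L^{3/2}L^1}+\norm{\jb{t}^{1/2}F}_{L^2L^2}.
\end{align*}
We assume that $Q$ is so small that $Q\leq1$ and $|u|\leq1$. Then $F\leq|u|^\gamma$ and $|F_t|\leq p|u|^{\gamma-1}|u_t|$ for $t>0$. By Proposition \ref{propw},
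\begin{equation}
\label{w3}
\norm{\jb{t}^{1/2}w}_{L^sL^2}\lesssim Q\quad(2\leq s\leq\infty).
\end{equation}

\subsubsection{Estimate of $v$}

Let $f(t)=\norm{F(t)}_1$ on $[-1,T]$ and $f=0$ elsewhere. By H\"older's inequality, $\norm{\jb{t}^\beta f}_{L^{1/(1-\beta)}(\R)}\lesssim\eps+Y$ for $0\leq\beta\leq1/3$. We use $\jb{t}^\beta\lesssim\jb{t-\tau}^\beta+\jb{\tau}^\beta$ and apply Young's inequality to each of the two resulting terms. This gives
\[
\norm{\jb{t}^\beta(\jb{\cdot}^{-\kappa}*f)}_{L^s(\R)}\lesssim\eps+Y\quad\text{if }0\leq\beta\leq\tfrac13,\quad\beta+\tfrac1s<\kappa\leq1.
\]
With $\kappa=3/4$ and \eqref{heat2}, we get
\begin{equation}
\label{v1}
\norm{\jb{t}^{1/3}v}_{L^sH^2}\lesssim\eps+Y\quad(3\leq s\leq\infty).
\end{equation}
Since $\gamma>5/3$, the exponent $\kappa=\frac32(1-\frac1\gamma)$ exceeds $1/\gamma$. Hence \eqref{heat1} gives
\begin{equation}
\label{v2}
\norm{v}_{L^\gamma L^\gamma}+\norm{\jb{t}^{1/(3\gamma)}v}_{L^{3\gamma/2}L^\gamma}\lesssim\eps+Y.
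\end{equation}

\subsubsection{Estimate of the maximum norm}

We claim that
\begin{equation}
\label{max}
\int_0^T(\norm{u}_\infty+\norm{w}_\infty)^{2(\gamma-1)}\,dt\lesssim Q^{2(\gamma-1)}.
\end{equation}
Let $6<r<\infty$ and $1/q+3/r=1/2$. For any interval $I\subset[0,T]$ and any $t_I\in I$, the Strichartz estimate (see \cite{KeTa98}) reads
\[
\norm{u}_{L^q(I;L^r)}\lesssim\norm{\partial u(t_I)}_2+\norm{\Box u}_{L^1(I;L^2)}.
\]
We square it, average over $t_I$, and use H\"older's inequality to obtain
\[
|I|^{2/q}\int_I\norm{u}_r^2\,dt\lesssim\int_I\big(\norm{\partial u}_2^2+|I|^2\norm{\Box u}_2^2\big)\,dt.
\]
If $T\geq1$, divide $[0,T]$ into intervals on each of which $|I|\approx\jb{t}^{1/2}$. Since $\Box u=F-au_t$, summation gives
\[
\int_0^T\jb{t}^{1/q}\norm{u}_r^2\,dt\lesssim Q^2.
\]
For $T<1$ this follows from the Sobolev inequality. Next,
\[
\norm{u}_\infty\lesssim\norm{u}_r^{r/(r+6)}\norm{u}_{H^2}^{6/(r+6)}.
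\]
With $\theta:=(\gamma-1)r/(r+6)<1$, H\"older's inequality yields
\[
\int_0^T\norm{u}_\infty^{2(\gamma-1)}dt\lesssim Q^{2(\gamma-1)}\Big(\int_0^\infty\jb{t}^{-\frac{\theta}{q(1-\theta)}}dt\Big)^{1-\theta}.
\]
As $r\to\infty$, we have $q\to2$ and $\theta\to\gamma-1>2/3$. Thus the last integral is finite for large $r$. The two bounds on $u$ used here, in $L^r$ and in $H^2$, pass to $w=u-\rho*u$. This proves \eqref{max}.

\subsubsection{Estimate of $Y$}

We have $F\lesssim|v|^\gamma+|w|^\gamma$ for $t>0$. The contribution of $|v|^\gamma$ to the first two terms of $Y$ is $O(Q^\gamma)$ by \eqref{v2}. For the third term we use \eqref{v1} with $s=2\gamma>3$, noting that $1/(2\gamma)<1/3$.

Since $w(t)$ vanishes for $|x|>t+R_0+1$, H\"older's inequality gives
\[
\norm{w}_\gamma^\gamma\lesssim\jb{t}^{3-2\gamma}\big(\jb{t}^{1/2}\norm{w}_2\big)^\gamma.
\]
Here $\jb{t}^{3-2\gamma}\leq\jb{t}^{-1/3}$, which belongs to $L^{2/(2-\gamma)}(\R)$. By \eqref{w3} with $s=2$ and $s=3\gamma/2$, the contribution of $|w|^\gamma$ to the first two terms of $Y$ is $O(Q^\gamma)$. For the third term we use $\norm{|w|^\gamma}_2\leq\norm{w}_\infty^{\gamma-1}\norm{w}_2$, together with \eqref{max} and \eqref{w3} for $s=\infty$. Therefore
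\begin{equation}
\label{Y3}
Y\lesssim Q^\gamma.
\end{equation}

\subsubsection{Estimate of $X$}

Put $Z:=\eps^2+Q^{1+\gamma}$. By \eqref{max} and the definition of $X$, we have $\norm{F_t}_{L^1L^2}+\norm{F_t}_{L^2L^2}\lesssim Q^\gamma$. The energy estimates for $Lu=F$ and $Lu_t=F_t$ give
\begin{align*}
\norm{\partial u}_{L^\infty L^2}^2+\norm{\sqrt au_t}_{L^2L^2}^2&\lesssim\eps^2+\norm{F}_{L^2L^2}\norm{u_t}_{L^2L^2}\lesssim Z,\\
\norm{\partial u_t}_{L^\infty L^2}^2+\norm{\sqrt au_{tt}}_{L^2L^2}^2&\lesssim\eps^2+\norm{F_t}_{L^1L^2}\norm{u_{tt}}_{L^\infty L^2}\lesssim Z.
\end{align*}
Since $\Box u_t=F_t-au_{tt}$, Lemma \ref{lemobs} with $g=u_t$ gives $\norm{u_t}_{L^2L^2}^2\lesssim Z$. By \eqref{wpt}, \eqref{v1}, and \eqref{Y3}, we have $\norm{u}_{L^\infty L^2}^2\lesssim Z$. The equation $\Delta u=u_{tt}+au_t-F$ then gives $\norm{u}_{L^\infty H^2}^2\lesssim Z$.

By \eqref{w3} and \eqref{v1}, $\norm{u(t)}_2\lesssim\jb{t}^{-1/3}Q$. Hence
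\begin{equation}
\label{pot}
\int|u|^{p+1}dx\leq\norm{u}_{\gamma+1}^{\gamma+1}\lesssim\norm{u}_2^{\frac{5-\gamma}2}\norm{\nabla u}_2^{\frac{3(\gamma-1)}2}\lesssim\jb{t}^{-\frac{7\gamma+1}{12}}Z,
\end{equation}
and $(7\gamma+1)/12>1$. Integrating the identity
\[
\frac d{dt}\int\Big(uu_t+\frac12au^2\Big)dx+\norm{\nabla u}_2^2=\norm{u_t}_2^2+\int|u|^pu\,dx,
\]
we get $\norm{\nabla u}_{L^2L^2}^2\lesssim Z$. In particular, $\int_0^T|\mathcal E|\,dt\lesssim Z$. Finally, \eqref{energy} can be written as
\[
\big((1+t)\mathcal E\big)'+(1+t)\norm{\sqrt au_t}_2^2=\mathcal E.
\]
Integrating this and using \eqref{pot} again, we bound the last two terms of $X$. Thus
\begin{equation}
\label{X3}
X^2\lesssim\eps^2+Q^{1+\gamma}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1} (ii)]
By \eqref{Y3} and \eqref{X3}, we have $Q\lesssim\eps+Q^{(1+\gamma)/2}$ as long as $Q$ is small. Since $Q(T)$ is continuous and $Q(0)\lesssim\eps$, for small $\eps$ we have $Q\lesssim\eps$ on the whole interval of existence. The strong solution is therefore global.
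\end{proof}

\subsection{Reducing to an equation near the wave front}

We turn to Theorems \ref{thm2} and \ref{thm3}. Write $x=(y,z)\in\R^{n-1}\times\R$, $r=|y|$, and
\[
\nu:=\frac{n-2}2,\qquad\alpha:=\nu(p-1),\qquad K:=\frac{3-p}{p(p-1)}-\nu.
\]
The data will have the form $u_j=r^{-\nu}U_j(r,z)$ with $U_j$ compactly supported in $\{r>1\}$, and they will satisfy \eqref{J}. By Lemma \ref{lemtest} (i), we may assume $p>p_F$. Then
\begin{equation}
\label{alpha}
\alpha>\frac{n-2}n,\qquad\alpha+p-1>1.
\end{equation}

From now on we suppose, for a contradiction, that $T(\eps)=\infty$. By Lemma \ref{lemuniq}, there is a global energy solution $u$. It is radial in $y$ and vanishes for $|x|>t+R_0$. For $r>0$, the function $U:=r^\nu u$ solves
\begin{equation}
\label{eqU}
U_{tt}-U_{rr}-U_{zz}+a(z)U_t+VU=W|U|^p,\qquad V:=\frac{\nu(\nu-1)}{r^2},\quad W:=r^{-\alpha}.
\end{equation}
We study it on the half-planes $\Omega_t:=\{(r,z):r>t+1\}$. In the rest of this section, $\norm{\cdot}_s$ is the norm of $L^s(\Omega_t,drdz)$ and $\partial=(\partial_t,\partial_r,\partial_z)$. We put $m(t):=\norm{U(t)}_p$.

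\begin{lemma}
\label{lemdecay}
For $0<\theta\leq p$ and $T\geq1$, we have
\[
\int_0^1m^\theta\,dt\lesssim1,\qquad\int_T^{2T}m^\theta\,dt\lesssim T^{1-\theta K}.
\]
In particular, $\int_0^\infty\jb{t}^\beta m^\theta\,dt\lesssim1$ if $\beta+1<\theta K$.
\end{lemma}

\begin{proof}
On the support of $U(t)$ in $\Omega_t$ we have $r\approx\jb{t}$. Hence $m^p\lesssim\jb{t}^{\nu(p-2)}\int_{\R^n}|u|^pdx$. Lemma \ref{lemtest} (ii) with $R\approx T^2$ gives
\[
\int_T^{2T}m^p\,dt\lesssim T^{\nu(p-2)+n-\frac2{p-1}}=T^{1-pK}.
\]
The interval $[0,1]$ is treated in the same way. The case $\theta<p$ follows from H\"older's inequality.
\end{proof}

We record two standard facts. First, let $Z$ be a finite energy solution of $Z_{tt}-Z_{rr}-Z_{zz}+aZ_t=G$ in $\{r>1/2\}$ which vanishes for $r>t+R_0$. The boundary of $\Omega_t$ moves with speed one and $a\geq0$, so
\begin{equation}
\label{ext}
\norm{\partial Z(t)}_2\leq\norm{\partial Z(0)}_2+\int_0^t\norm{G(\tau)}_2\,d\tau.
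\end{equation}
The Poincar\'e inequality in $r$ and the Sobolev inequality in two variables give $\norm{Z}_s\lesssim\norm{\partial Z}_2$ for $2\leq s<\infty$, uniformly in $t$.

Secondly, let $\Phi\in C^{1,1}$ have compact support in $\{t\geq0,\ r>t+1\}$. Then
\begin{equation}
\label{weak}
\eps D(\Phi)+\iiint W|U|^p\Phi=\iiint U(\Phi_{tt}-\Phi_{rr}-\Phi_{zz}-a\Phi_t+V\Phi),
\end{equation}
where the integrals are taken with respect to $drdzdt$ and
\[
D(\Phi):=\iint\big\{(U_1+aU_0)\Phi(0)-U_0\Phi_t(0)\big\}\,drdz.
\]

\subsection{Blow-up for finite energy data}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix nonzero functions $0\leq\psi\in C_0^\infty((2,3))$ and $0\leq\varphi\in C_0^\infty((-1,1))$, and take
\[
U_0=0,\qquad U_1=\psi(r)\varphi(z)\Big(2+\sum_{j\geq1}j^{-2}\cos(2^jr)\Big).
\]
Then $u_1$ is continuous and nonnegative, and \eqref{J} holds. The condition $p<p_*(n)$ is equivalent to $K>2/3$, and it implies $p<2$. In this proof, constants may depend on $\eps$.

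{\bf Step 1.} We show that the energy on $\Omega_t$ grows at most polynomially. By the Gagliardo--Nirenberg inequality $\norm{U}_{2p}^2\lesssim\norm{U}_p\norm{\partial U}_2$ and \eqref{ext},
\[
\norm{\partial U(t)}_2\lesssim1+\int_0^t\big(\jb{\tau}^{-2}\norm{\partial U}_2+m^{p/2}\norm{\partial U}_2^{p/2}\big)\,d\tau.
\]
Lemma \ref{lemdecay} gives $\int_0^tm^{p/2}\,d\tau\lesssim\jb{t}$. By Gronwall's inequality, $M(t):=\sup_{[0,t]}\norm{\partial U}_2$ satisfies $M\lesssim1+\jb{t}M^{p/2}$. Hence
\begin{equation}
\label{poly}
M(t)\lesssim\jb{t}^{2/(2-p)}.
\end{equation}

{\bf Step 2.} We construct an approximate solution of the adjoint equation. For large $\lambda$, put
\[
\zeta=\frac\pi2,\qquad\mu=\sqrt{\lambda^2-\zeta^2},\qquad\sigma=e^{-i\pi/4}\sqrt{a_0\lambda},\qquad T=\lambda^{3/2},
\]
and define
\[
g(z):=\begin{cases}
\cos\zeta z+\zeta/\sigma, & |z|\leq1,\\
(\zeta/\sigma)e^{-\sigma(|z|-1)}\eta(|z|-1), & |z|\geq1.
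\end{cases}
\]
The values and first derivatives match at $|z|=1$, so $g\in C^{1,1}$. Since $\sigma^2=-ia_0\lambda$ and $\operatorname{Re}\sigma\approx\lambda^{1/2}$, we have
\[
|g''+\zeta^2g+i\lambda ag|+|ag|\lesssim\lambda^{-1/2}.
\]
Let $A:=\psi(r-t)\eta(t/T)$ and $\Phi:=e^{i(\lambda t-\mu r)}Ag$. A direct calculation gives
\begin{align*}
&e^{-i(\lambda t-\mu r)}(\Phi_{tt}-\Phi_{rr}-\Phi_{zz}-a\Phi_t)\\
&\quad=-A(g''+\zeta^2g+i\lambda ag)+2i(\lambda A_t+\mu A_r)g+(A_{tt}-A_{rr})g-agA_t.
\end{align*}
Here $|\lambda A_t+\mu A_r|\lesssim\lambda-\mu+\lambda/T$ and $|A_{tt}-A_{rr}|\lesssim1/T$. Thus the whole expression is $O(\lambda^{-1/2})$. It vanishes for $t>T$, and for each $t$ it is supported in a rectangle of fixed size in $\Omega_t$. Choose $K_0$ with $2/3<K_0<\min\{K,1\}$. By Lemma \ref{lemdecay},
\[
\lambda^{-1/2}\int_0^Tm\,dt\lesssim\lambda^{-1/2}T^{1-K_0}=\lambda^{1-\frac32K_0}.
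\]
Therefore \eqref{weak} yields
\begin{equation}
\label{Dest}
|D(\Phi)|\lesssim\lambda^{1-\frac32K_0}+\Big|\iiint(W|U|^p-VU)\Phi\Big|.
\end{equation}

{\bf Step 3.} We split the last integral at $t=T_0:=\lambda^\delta$, where $\delta>0$ is small. By \eqref{alpha}, we have $\alpha+pK>1/3+2/3=1$. By Lemma \ref{lemdecay}, the part $t>T_0$ is at most
\[
C\int_{T_0}^\infty(t^{-\alpha}m^p+t^{-2}m)\,dt\lesssim T_0^{-c}
\]
for some $c>0$. In the part $t<T_0$, we integrate by parts once in $r$, using the factor $e^{-i\mu r}$. By \eqref{poly}, this part is at most
\[
C\lambda^{-1}\int_0^{T_0}(M+M^p)\,dt\lesssim\lambda^{-1}T_0^{1+2p/(2-p)}.
\]
Taking $\delta$ small, we conclude from \eqref{Dest} that $|D(\Phi)|\lesssim\lambda^{-c'}$ for some $c'>0$.

Now choose $\lambda$ so that $\mu=2^j$. As $j\to\infty$, the definition of $U_1$ gives
\[
D(\Phi)=\Big(\int\varphi(z)\cos\zeta z\,dz+o(1)\Big)\Big(\frac1{2j^2}\int\psi^2\,dr+O(2^{-j})\Big).
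\]
Thus $|D(\Phi)|\gtrsim(\log\lambda)^{-2}$, a contradiction.
\end{proof}

\subsection{Blow-up for smooth data}

Assume the hypotheses of Theorem \ref{thm3}. Choose $U_0,U_1\in C_0^\infty(\{r>1\})$ such that
\begin{equation}
\label{data}
U_0=r-3,\quad U_1=-1\qquad\text{for }|r-3|\leq1,\ |z|\leq1.
\end{equation}
By adding to $U_1$ a nonnegative function supported away from this square, we arrange that \eqref{J} holds.

Put $d:=p-1\leq4/(n+12)$. Then $(n+8)d+(n+6)d^2<(n+12)d\leq4$. The inequality $(n+8)d+(n+6)d^2<4$ is equivalent to $K>4$. Hence, using also \eqref{alpha} and $n\geq13$,
\begin{equation}
\label{num}
K>4,\qquad p<\frac76,\qquad\alpha>\frac12.
\end{equation}
We set
\[
\cN(t):=\norm{\partial U(t)}_2+\norm{\partial U_r(t)}_2,\qquad S(t):=\norm{U(t)}_\infty.
\]

\begin{lemma}
\label{lemreg}
If $\eps$ is sufficiently small, then
\[
\sup_{t\geq0}\big(\cN(t)+S(t)\big)\lesssim\eps,\qquad\int_0^\infty\jb{t}^{-\alpha}S^{p-1}\,dt\lesssim1.
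\]
\end{lemma}

\begin{proof}
We first show that, whenever $\cN(t)$ is finite,
\begin{equation}
\label{interp}
S\lesssim\cN,\qquad S\lesssim m^{1/4}\cN^{3/4}.
\end{equation}
Since $U$, $U_r$, $U_z$, and $U_{rz}$ belong to $L^2(\Omega_t)$, we have $\sup_r\norm{U}_{H^1_z}\lesssim\cN$. This gives the first inequality. Since $U_r\in H^1(\Omega_t)$, the trace theorem gives $\sup_z\norm{U_r}_{L^s_r}\lesssim\cN$ for $2\leq s<\infty$. Choosing $s$ with $s'=3p-2$, we obtain
\[
|U(r_1,z_1)-U(r_2,z_2)|\lesssim\cN\big(|r_1-r_2|^{1/(3p-2)}+|z_1-z_2|^{1/2}\big).
\]
Thus $|U|\geq S/2$ on a rectangle in $\Omega_t$ of area $c(S/\cN)^{3p}$. It follows that $m^p\gtrsim S^{4p}\cN^{-3p}$, which proves \eqref{interp}.

For $0<h<1$, let $U^h(t,r,z):=U(t,r+h,z)$ and $Z:=(U^h-U)/h$. Since $a$ does not depend on $r$, the inequality \eqref{ext} applies to $Z$, with a source satisfying
\[
|G|\lesssim\big\{\jb{t}^{-2}+\jb{t}^{-\alpha}(|U|+|U^h|)^{p-1}\big\}(|Z|+|U|)\quad\text{on }\Omega_t.
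\]
On a bounded time interval $[0,T]$, the norms $\norm{U}_2$ and $\norm{U}_4$ are bounded. Using $|U|^{p-1}\leq1+|U|$, we get $\norm{G}_2\leq C_T(1+\norm{\partial Z}_2)$ there. Gronwall's inequality bounds $\norm{\partial Z}_2$ uniformly in $h$, so $\cN$ is locally bounded.

We now apply \eqref{ext} to $U$ and to $Z$, use $\norm{Z}_2\leq\norm{U_r}_2$, and let $h\to0$. Together with \eqref{interp}, this gives
\[
\cN(t)\leq C\eps+\int_0^tk\,\big(\cN+\cN^{1+3(p-1)/4}\big)\,d\tau=:B(t),
\]
where $k:=C\jb{t}^{-2}+C\jb{t}^{-\alpha}m^{(p-1)/4}$. By \eqref{alpha} and \eqref{num}, we have $\alpha+(p-1)K/4>1$. Hence Lemma \ref{lemdecay} gives $\int_0^\infty k\,dt\lesssim1$, uniformly in $\eps$. As long as $B\leq1$, we have $B'\leq2kB$. For small $\eps$ it follows that $B\lesssim\eps$ for all time. By \eqref{interp}, we then have $S\lesssim\eps$ and $\jb{t}^{-\alpha}S^{p-1}\lesssim k$.
\end{proof}

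We fix such an $\eps$, and from now on constants may depend on it. The next proposition restricts the way in which $U$ can vanish on the undamped rays.

\begin{proposition}
\label{propzero}
For $0<h<1/2$, let
\[
\Sigma_h:=\{(t,r,z):t\geq0,\ |r-t-3|\leq h,\ |z|\leq1/4,\ U(t,r,z)\neq0\}.
\]
Then
\[
\iiint_{\Sigma_h}W|U|^{p-2}U_r^2\,drdzdt\lesssim h^{1/2}.
\]
\end{proposition}

\begin{proof}
Put $\norm{f}_*:=\int_{-1}^1\norm{f(\cdot,z)}_{L^2(t+1,\infty)}\,dz$. On a half-line we have
\[
\norm{f}_{L^2}\lesssim\norm{f}_{L^1}^{4/5}\norm{f''}_{L^2}^{1/5},\qquad\norm{f'}_{L^2}\lesssim\norm{f}_{L^1}^{2/5}\norm{f''}_{L^2}^{3/5}.
\]
The support of $U(t)$ in $\Omega_t\cap\{|z|<1\}$ has bounded area. Hence H\"older's inequality and Lemma \ref{lemreg} give $\norm{U}_*\lesssim m^{4/5}$, $\norm{U_r}_*\lesssim m^{2/5}$, and $\norm{U_{rr}}_*\lesssim1$. By \eqref{num}, we have $3<4K/5$ and $2-\alpha<2K/5$. Lemmas \ref{lemdecay} and \ref{lemreg} now imply
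\begin{equation}
\label{fin}
\int_0^\infty\Big(\jb{t}^2\norm{U}_*+\jb{t}^{1-\alpha}\norm{U_r}_*+\jb{t}^{-\alpha}S^{p-1}\norm{U_{rr}}_*\Big)\,dt<\infty.
\end{equation}

We use the coordinates $(t,\xi,z)$, where $\xi=r-t$. For $|z|<1$ the damping vanishes, and the operator on the right hand side of \eqref{weak} becomes
\[
\cP=\partial_t^2-2\partial_t\partial_\xi-\partial_z^2+V(t+\xi).
\]
For $2\leq\xi\leq4$, define
\[
b_0:=\eta(2|z|),\qquad b_{j+1}:=\frac12\int_0^t\cP b_j\,d\tau\quad(j=0,1).
\]
Each $b_j$ is supported in $|z|\leq1/2$, and $b_j$ and all its derivatives are $O(\jb{t}^j)$. Let
\[
\psi(\xi):=\eta\Big(\frac{|\xi-3|}{2h}\Big),\qquad\Phi:=\psi''b_0+\psi'b_1+\psi b_2.
\]
Since $\cP(f(\xi)b)=f\cP b-2f'\partial_tb$, we have $\cP\Phi=\psi\cP b_2$. We insert $\eta(t/T)\Phi$ in \eqref{weak} and let $T\to\infty$ with $h$ fixed. The function $\Phi$ and its derivatives are $O(\jb{t}^2)$, and $W|U|^p\lesssim|U|$ on $\Omega_t$. Thus \eqref{fin} justifies the limit, and we obtain
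\begin{equation}
\label{id}
\iiint W|U|^p\psi''b_0=-\eps D(\Phi)+\iiint U\psi\,\cP b_2-\iiint W|U|^p(\psi'b_1+\psi b_2).
\end{equation}

Since the data are smooth, all derivatives of $\psi$ in $D(\Phi)$ can be removed by integration by parts. Hence $|D(\Phi)|\lesssim\norm{\psi}_{L^1}\lesssim h$. In the term containing $\psi'b_1$ we integrate by parts once in $\xi$. After that, the integrands on the right hand side of \eqref{id} are bounded by
\[
C\psi\,\big(\jb{t}^2|U|+\jb{t}^{1-\alpha}|U_r|\big).
\]
Since $\norm{\psi}_{L^2}\lesssim h^{1/2}$, \eqref{fin} shows that the right hand side of \eqref{id} is $O(h^{1/2})$. On the left we write $W\psi''=(W\psi)_{\xi\xi}-2W_\xi\psi'-W_{\xi\xi}\psi$ and treat the last two terms in the same way. Thus
\begin{equation}
\label{second}
\Big|\iiint|U|^p(W\psi)_{\xi\xi}\,b_0\Big|\lesssim h^{1/2}.
\end{equation}

For a function $f\in H^2$ of one variable and $0\leq\phi\in C_0^\infty$, we have
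\[
p(p-1)\int_{\{f\neq0\}}|f|^{p-2}(f')^2\phi\leq\int|f|^p\phi''+p\int|f|^{p-1}|f''|\phi.
\]
To see this, replace $|s|^p$ by the smooth convex function $(s^2+\delta)^{p/2}$, integrate by parts twice, and let $\delta\to0$ using Fatou's lemma. For almost every $(t,z)$, we apply this inequality in the variable $\xi$ with $f=U$ and $\phi=W\psi b_0$, and then integrate in $(t,z)$. The first term on the right is $O(h^{1/2})$ by \eqref{second}, and so is the second by \eqref{fin}. Since $\psi b_0=1$ on $\Sigma_h$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Consider the pyramid $|r-3|\leq1-t$, $|z|\leq1-t$. There $a=0$, and the data \eqref{data} do not depend on $z$. Finite energy solutions of \eqref{eqU} are unique in this pyramid, by the local energy inequality and the Sobolev inequality in two variables. Hence, for small $t$, the function $U$ coincides there with the $C^1$ solution of the one-dimensional integral equation
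\[
U(t,r)=\eps(r-t-3)+\frac12\int_0^t\int_{r-(t-\tau)}^{r+(t-\tau)}(W|U|^p-VU)\,dr'd\tau,
\]
which is obtained by iteration.

Since $U(0,3)=0$, we have $|U|\lesssim t$ on the triangle of integration belonging to the point $(t,t+3)$. This triangle has area $t^2$, so
\[
|U(t,t+3)|\lesssim t^3.
\]
Moreover, $\eps/2\leq U_r\leq2\eps$ near $(t,r)=(0,3)$. Therefore, for small $h$, on the set
\[
0\leq t\leq h^{1/3},\qquad|r-t-3|\leq h,\qquad|z|\leq1/4,
\]
we have $U_r\geq\eps/2$, $|U|\lesssim h$, and $U\neq0$ almost everywhere. Proposition \ref{propzero} gives
\[
h^{p-2}\cdot h^{4/3}\lesssim\iiint_{\Sigma_h}W|U|^{p-2}U_r^2\,drdzdt\lesssim h^{1/2}.
\]
Letting $h\to0$, we find $p\geq7/6$. This contradicts \eqref{num}.
\end{proof}

\appendix

\section{Lemmas}
\label{secA}

This appendix contains the proofs of Lemmas \ref{lemuniq}, \ref{lemtest}, and \ref{lemheat}.

\begin{proof}[Proof of Lemma \ref{lemuniq}]
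Let $u$ and $\tilde u$ be solutions. Each of $u$ and $u-\tilde u$ solves a linear equation
\[
\Box f=-af_t+Hf,\qquad|H|\leq p(|u|+|\tilde u|)^{p-1}.
\]
It suffices to show that the Duhamel map of this equation is a contraction on short time intervals. Indeed, $f$ is then the limit of the Picard iterates, which are determined by the data and propagate with speed one.

If $(n-2)p\leq n$, or if $n=3$ and the solutions are strong, then $\norm{Hf}_2\leq C\norm{f}_{H^1}$ locally uniformly in time. The map is then a contraction in the energy space.

In the remaining case let $s=2(n+1)/(n-1)$. On an interval $I$ of length at most one, the solution of $\Box f=F_1+F_2$ with zero data satisfies the Strichartz estimate \cite{Str77,KeTa98}
\[
\norm{(f,f_t)}_{L^\infty(I;H^{1/2}\times H^{-1/2})}+\norm{f}_{L^s(I\times\R^n)}\lesssim\norm{F_1}_{L^1(I;H^{-1/2})}+\norm{F_2}_{L^{s'}(I\times\R^n)}.
\]
Multiplication by the bounded Lipschitz function $a$ is bounded on $H^{-1/2}$. Since $p-1\leq4/(n-1)$ and $H^1\subset L^s$, the potential $H$ is the sum of a bounded function and a function in $L^\infty(I;L^{(n+1)/2})$. As $1/s'-1/s=2/(n+1)$, H\"older's inequality shows that the map is a contraction for the norm on the left when $|I|$ is small.
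\end{proof}

\begin{proof}[Proof of Lemma \ref{lemtest}]
We follow \cite{Zha01,IkSo17}. Let $u$ be an energy solution on $[0,T)$, and let $R_1:=2R_0^2+1\leq R<T$. Put
\[
\psi_R:=\eta\Big(\frac{t+|x|^2}R\Big)^{2p'},\qquad I(R):=\iint|u|^p\psi_R,\qquad y(R):=\iint_{t+|x|^2\geq R/2}|u|^p\psi_R.
\]
The function $(\Box-a\partial_t)\psi_R$ is bounded by $CR^{-1}\psi_R^{1/p}$ and vanishes for $t+|x|^2<R/2$. Testing the equation with $\psi_R$ and using H\"older's inequality, we get
\begin{equation}
\label{testineq}
\eps J+I(R)\leq CR^{\kappa/p'}y(R)^{1/p},\qquad\kappa:=\frac n2-\frac1{p-1}.
\end{equation}
Since $y\leq I$, Young's inequality gives $\eps J+\frac12I(R)\leq CR^\kappa$. This proves (ii), and also (i) for $p<p_F$.

Let $p=p_F$, so that $\kappa=0$. Put $z_{-1}:=\eps J$ and $z_j:=z_{j-1}+y(2^jR_1)$, as long as $2^jR_1<T$. Then $z_j\leq\eps J+I(2^jR_1)$, and \eqref{testineq} gives $z_j^p\leq C(z_j-z_{j-1})$. Hence $z_{j-1}^{1-p}-z_j^{1-p}\geq c>0$. Summing, we find $j\leq C\eps^{-(p-1)}$, which completes the proof of (i).
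\end{proof}

\begin{proof}[Proof of Lemma \ref{lemheat}]
{\bf Step 1.} For real $\omega\neq0$, let $P(\omega):=-\Delta-\omega^2+i\omega a$. If $g\in H^2$ and $f=P(\omega)g$, then taking the imaginary part of $\int f\bar g$ gives $|\omega|\norm{\sqrt ag}_2^2\leq\norm{f}_2\norm{g}_2$. By \eqref{A},
\[
\norm{g}_2\lesssim\norm{f}_2+\jb{\omega}\norm{\sqrt ag}_2.
\]
Hence $\norm{g}_2\lesssim\jb{\omega}^2|\omega|^{-1}\norm{f}_2$, and the equation gives $\norm{\Delta g}_2\lesssim\jb{\omega}^3\norm{f}_2$. Since $P(\omega)^*=P(-\omega)$, the inverse $\cR(\omega):=P(\omega)^{-1}$ exists, and
\begin{equation}
\label{res}
\norm{\nabla^k\cR(\omega)}_{L^2\to L^2}\lesssim\jb{\omega}^3|\omega|^{\frac k2-1}\quad(k=0,1,2).
\end{equation}

{\bf Step 2.} Put $\kappa:=\frac n2(1-\frac1q)\in(0,1)$. We show that
\begin{equation}
\label{resq}
\norm{\partial_\omega^j\cR(\omega)}_{L^1\to L^q}\lesssim\jb{\omega}^{12}|\omega|^{\kappa-1-j}\quad(j=0,1),
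\end{equation}
by the conjugation argument of Combes and Thomas \cite{CoTh73}. Let $\mu:=\delta|\omega|^{1/2}\jb{\omega}^{-3}$ with a small constant $\delta>0$. For $\zeta\in\mathbb C^n$ with $|\zeta|<2\mu$, consider
\[
e^{\zeta\cdot x}P(\omega)e^{-\zeta\cdot x}=P(\omega)+2\zeta\cdot\nabla-\zeta\cdot\zeta.
\]
By \eqref{res} and a Neumann series, this operator has an inverse $\cR_\zeta$, which is analytic in $\zeta$ and also satisfies \eqref{res}. Since $n\leq3$, we have $\norm{g}_\infty\lesssim\norm{g}_2^{1-n/4}\norm{\Delta g}_2^{n/4}$. Thus
\[
\norm{\cR_\zeta}_{L^2\to L^\infty}\lesssim\jb{\omega}^3|\omega|^{\frac n4-1}.
\]
The transpose of $\cR_\zeta$ is $\cR_{-\zeta}$, so the same bound holds from $L^1$ to $L^2$. Using $\partial_\omega\cR_\zeta=\cR_\zeta(2\omega-ia)\cR_\zeta$, we get
\[
\norm{\partial_\omega^j\cR_\zeta}_{L^1\to L^2}\lesssim\jb{\omega}^7|\omega|^{\frac n4-1-j}\quad(j=0,1).
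\]
For compactly supported $f\in L^2$, the identity $e^{\zeta\cdot x}\partial_\omega^j\cR f=\partial_\omega^j\cR_\zeta(e^{\zeta\cdot x}f)$ holds for purely imaginary $\zeta$. By analyticity it holds for all $|\zeta|<2\mu$.

Let $f$ be supported in a cube with center $x_0$ and side $1/\mu$. Taking for $\zeta$ the coordinate vectors multiplied by $\pm\mu$, we obtain
\[
\norm{e^{\mu|x-x_0|/\sqrt n}\,\partial_\omega^j\cR f}_2\lesssim\jb{\omega}^7|\omega|^{\frac n4-1-j}\norm{f}_1.
\]
By H\"older's inequality, $\norm{\partial_\omega^j\cR f}_q$ is at most $C\mu^{-n(1/q-1/2)}$ times the left hand side. Summing over a partition of $\R^n$ into such cubes proves \eqref{resq}.

{\bf Step 3.} Define
\[
\mathcal K(t):=\frac1{2\pi}\int_\R e^{it\omega}\widehat\rho(\omega)\cR(\omega)\,d\omega.
\]
Since $\widehat\rho$ is a Schwartz function, \eqref{resq} shows that $\mathcal K(t)$ is uniformly bounded from $L^1$ to $L^q$. For $|t|\geq1$, we estimate the part $|\omega|\leq1/|t|$ directly and integrate by parts once in the rest. Since $0<\kappa<1$, this gives
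\[
\norm{\mathcal K(t)}_{L^1\to L^q}\lesssim\jb{t}^{-\kappa}.
\]

Fix $t_0\leq T$. Replace $F$ by zero for $t>t_0$, and replace $u$ by the corresponding solution on $\R\times\R^n$. This does not change $\rho*u(t_0)$. By the energy inequality, $\norm{u(t)}_2$ grows at most linearly. Hence $u$ has a Fourier transform in time, and $P(\omega)\widehat u=\widehat F$. For $\omega\neq0$, the operator $P(\omega):L^2\to H^{-2}$ is invertible by duality and depends smoothly on $\omega$. Thus $\widehat u=\cR\widehat F$ away from $\omega=0$.

It follows that the Fourier transform of $\rho*u-\mathcal K*F$ is supported at $\omega=0$, so this difference is a polynomial in $t$ with values in $L^2$. It tends to zero as $t\to-\infty$, and therefore vanishes. This proves \eqref{heat1}.

Finally,
\[
\Delta(\rho*u)=\rho''*u+a\,\rho'*u-\rho*F.
\]
Applying \eqref{heat1} with $q=2$ to $\rho$, $\rho'$, and $\rho''$, we obtain \eqref{heat2}.
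\end{proof}

\end{document}
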